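\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ub}{\tau^{\mathrm{ub}}}

\begin{document}
\title{Wireless Caching Under Mixed Traffic:\\ From a Factor of Two Towards the Sharp Factor of 3/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the cache-aided degraded Gaussian broadcast channel in which every user wants one library file and one uncacheable message. Joudeh, Lampiris, Elia and Caire showed that a separation-based scheme attains the optimal delivery time within a factor of $2.01$, a constant inherited from the shared-link converse of Yu, Maddah-Ali and Avestimehr. We lower this factor to $1.98$, for all parameters and with no restriction on the codes, and we show that it cannot be lowered below $3/2$. We then prove the factor $3/2$ in three cases: asymptotically in large networks, for arbitrary placement; for all parameters, when each file is encoded separately; and for caches of at least $183$ files, when the placement is linear. The last two cases rest on exact converses. The Maddah-Ali--Niesen scheme is optimal among all placements that encode files separately, whenever there are at least as many files as users. It is also optimal among all linear placements, for any number of users, in the limit of a large library.
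\end{abstract}

\section{Introduction}
Coded caching uses content stored at the receivers to make one transmission useful to many users. For a noiseless link shared by $K$ users, each caching $M$ out of $N$ files, the scheme of Maddah-Ali and Niesen (MN) \cite{MN} and its refinement in \cite{YMA18} are optimal under uncoded placement \cite{WTP,YMA18}. Coded placement can do better \cite{CFL}, and it is not known by how much. Successive converses \cite{MN,GR,WBW} led to the factor of $2.00884$ in \cite{YMA19}, which is still the figure quoted in recent work \cite{Tun}.

\subsection{Wireless caching under mixed traffic}
Joudeh et al.\ \cite{JLEC} replaced the shared link by a degraded Gaussian broadcast channel (GBC) that also carries a private, uncacheable message for each user. They studied the trade-off between the generalized normalized delivery time (GNDT) of the files and the generalized degrees of freedom (GDoF) of the messages. Their main theorem gives an achievable GNDT $\ub$ and proves that it is within a factor of $2.01$ of optimal. Our subject is the best constant in that theorem.

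\subsection{Adopted approach}
The converse in \cite{YMA19,JLEC} gives the caches to a decoder one at a time. If each cache reveals a new fraction $\mu=M/N$ of each file, this argument yields a load of about $\sum_j(1-j\mu)^+\approx1/(2\mu)$, whereas the MN load is about $1/\mu$.

Our main tool is a sequence of \emph{sliding demands}: user $j$ asks for file $j$, then for file $j+1$, and so on. Its cache is charged only for the entropy that remains once files $1,\ldots,j-1$ are known. If files are encoded separately, this halves the average charge and recovers the missing factor of two. With coding across files the charge need not be halved. In that case the caches say less about individual files, which strengthens the classical argument. We balance these two effects.

\subsection{Overview of contributions and related works}
Theorem \ref{th:all} places the best constant for unrestricted codes in $[1.5,1.98]$. Theorem \ref{th:large} gives the factor $3/2+o(1)$ for unrestricted codes in large networks. Theorem \ref{th:class} shows that the best constant is exactly $3/2$ for two classes of coded placement. All the converses also apply to the shared link.

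\textbf{Related works:} The wireless problem without private messages was studied in \cite{LZSE}. Besides the factor $2.00884$, the paper \cite{YMA19} proves a factor of $2$ for $N\ge K(K+1)/2$, and the optimality of the MN scheme as $N\to\infty$ for $K\le5$. Lemmas \ref{le:dec}, \ref{le:chain} and \ref{le:seq} below restate tools from \cite{YMA19} in the form that we need. Appendix \ref{app:rep} extends the use of common demands in \cite[Theorem 4]{YMA19}. Combining many deliveries while reusing files is an idea from \cite{GR}. The row-wise placements treated in \cite{Tun} form a different class from ours.

Our exact converses owe much to work on exact-repair regenerating codes with $k=d=n-1$. The chain of subspaces in Section \ref{sec:lin} is adapted from Prakash and Krishnan \cite{PK}, and the triangular accounting in Lemma \ref{le:slide} is modelled on Duursma's \cite{Du}. Tian \cite{Tian} has recently settled that storage problem for nonlinear codes. Theorem \ref{th:class}(a) is a caching counterpart of his result, although our proof does not invoke it.

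\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $X_{[n]}=(X_1,\ldots,X_n)$ and $(x)^+=\max\{x,0\}$. Also, $(x)_+^2$ is the square of $(x)^+$.

\section{Problem Setting}
We use the model of \cite{JLEC}.

\subsection{Physical channel and codes}
The library $F=F_{[N]}$ consists of independent uniform files of $B$ bits. Before the demands are known, user $k\in[K]$ stores a function $U_k$ of $F$ with at most $MB$ bits, and $\mu=M/N$. It then requests a file $F_{d_k}$ and an independent message $W_k$ of rate $R_k$. The transmitter sends a unit-power codeword $X^T$, and user $k$ observes $Y_k(t)=h_kX(t)+Z_k(t)$ in unit-variance Gaussian noise. Here $|h_k|^2=P^{\alpha_k}$ and $0<\alpha_1\le\cdots\le\alpha_K=1$. The delay $\mathcal T=T/B$ and the rates are achievable if the error probability vanishes for every $\mathbf d\in[N]^K$ as $T\to\infty$.

A placement is \emph{file-wise} if $U_k=(U_{k,1},\ldots,U_{k,N})$, where $U_{k,n}$ is an arbitrary function of $F_n$. It is \emph{linear} if the files are vectors over a finite field and each $U_k$ is a linear function of the whole library. Uncoded placements belong to both classes. Encoders and decoders are never restricted.

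\subsection{GDoF and GNDT}
As $P\to\infty$, the GDoF are $r_k=\lim R_k/\log(1+P)$ and the GNDT is $\tau=\lim\mathcal T\log(1+P)$. Fix $\mu$, $\bm\alpha$ and a GDoF tuple $\mathbf r$ such that
\[
\beta_k\triangleq\alpha_k-\sum_{i\le k}r_i>0\quad\text{for all }k\in[K].
\]
The infimum of achievable GNDTs is $\tau^\star$. Its counterparts under file-wise and linear placement are $\tau^\star_{\rm fw}$ and $\tau^\star_{\rm lin}$.

\section{Main Results and Insights}
\begin{definition}
Let $J_k=\min\{k,N\}$. Let $L_k$ be the value at $t=K\mu$ of the lower convex envelope of
$\big[\binom K{t+1}-\binom{K-J_k}{t+1}\big]/\binom Kt$, $t=0,\ldots,K$, and put
\begin{equation}\label{eq:ub}
\ub=\max_{k\in[K]}L_k/\beta_k .
\end{equation}
The MN load $\Gamma_s(x)$ for $s$ users is the linear interpolation of the points $\big(\frac ts,\frac{s-t}{t+1}\big)$, $t=0,\ldots,s$, with $\Gamma_s(x)=0$ for $x>1$.
\end{definition}
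By \cite[Theorem 1]{JLEC}, $\ub$ is achievable with uncoded placement and $\tau^\star\ge\ub/2.01$.

\begin{theorem}\label{th:all}
For all $K$, $N$, $\mu$, $\bm\alpha$ and $\mathbf r$,
\[
\frac{\ub}{1.98}\le\tau^\star\le\ub .
\]
The statement is false if $1.98$ is replaced by any constant smaller than $3/2$.
\end{theorem}

\begin{theorem}\label{th:large}
Let $k^\star$ attain the maximum in \eqref{eq:ub}, and let $t=\min\{k^\star\mu,M\}$. Then
\[
\tau^\star\ge\Big(\frac23\cdot\frac t{t+2}-2\mu\Big)\ub .
\]
In particular, $\limsup\ub/\tau^\star\le3/2$ as $t\to\infty$ and $\mu\to0$.
\end{theorem}

\begin{theorem}\label{th:class}
\emph{(a)} For all parameters,
\[
\tau^\star_{\rm fw}\ge\max_{k}\frac{\Gamma_{J_k}(\mu)}{\beta_k}\ge\frac23\ub .
\]
\emph{(b)} For all parameters,
\[
\tau^\star_{\rm lin}\ge\max_k\max_{s\in[J_k]}\frac1{\beta_k}\Gamma_s\Big(\frac M{N-s+1}\Big).
\]
Moreover, $\tau^\star_{\rm lin}\ge\frac23\ub$ whenever $M\ge183$.

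The constant $2/3$ is best possible in both (a) and (b).
\end{theorem}

\subsection{Exact optimality}
If $N\ge K$, then $L_K=\Gamma_K(\mu)$. Theorem \ref{th:class} therefore has the following consequence.
\begin{corollary}
Suppose that $N\ge K$ and that user $K$ attains the maximum in \eqref{eq:ub}, as it does when all channel strengths are equal. Then $\tau^\star_{\rm fw}=\ub$. Also $\tau^\star_{\rm lin}\to\ub$ as $N\to\infty$ with $K$, $\mu$, $\bm\alpha$ and $\mathbf r$ fixed.
\end{corollary}
Thus, for $N\ge K$, any scheme that beats the MN load must code across files in the placement phase. If its placement is linear, its advantage vanishes as the library grows.

\subsection{Finite SNR and the remaining gap}
The converses are proved at every $P$. For instance, each achievable delay-rate tuple satisfies
\[
\sum_{i\le k}R_i+\frac{L_k}{1.98\,\mathcal T}\le\log(1+P^{\alpha_k}),\qquad k\in[K].
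\]
The natural sharp statement is that $\tau^\star\ge\frac23\ub$ for all parameters and all placements. We neither prove nor disprove it. A counterexample would have to code across files, and would have to use either a nonlinear placement or $M<183$.

\section{A Noisy Shared Link}
From now on, information is measured in units of one file.
\begin{definition}
Let $J\le N$. A \emph{$(J,N,M,\Lambda)$-system} has $N$ independent uniform files, caches $U_1,\ldots,U_J$ that are functions of $F$ with $H(U_j)\le M$, and an observation $Y_{\mathbf d}$ for each $\mathbf d\in[N]^J$ such that
\[
I(F;Y_{\mathbf d})\le\Lambda,\qquad H(F_{d_j}|Y_{\mathbf d},U_j)=0\quad(j\in[J]).
\]
Everything may depend on a \emph{seed} independent of $F$, on which all information quantities are conditioned.
\end{definition}
Several observations are always generated independently given $F$. Hence, for any function $C$ of $F$,
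\begin{equation}\label{eq:sub}
I(F;Y_1,\ldots,Y_\ell|C)\le\sum_iI(F;Y_i|C),
\end{equation}
and adding further functions of $F$ to $C$ does not increase these quantities.

\begin{remark}
For a sequence of codes, the defining relations hold up to $o(1)$. Each proof below uses them a bounded number of times. We pass to a subsequence along which the entropies involved converge, and omit these terms.
\end{remark}

\subsection{Reduction from the wireless channel}
\begin{lemma}\label{le:red}
For any achievable delay-rate tuple and any $k\in[K]$, the caches of the first $J_k$ users belong to a $(J_k,N,M,\Lambda)$-system with
$\Lambda=\mathcal T\big(\log(1+P^{\alpha_k})-\sum_{i\le k}R_i\big)$.
\end{lemma}
\begin{proof}
Let the other users request file $1$, and take $Y_{\mathbf d}=Y_k^T$, with the messages regarded as noise. The output of any user $j\le k$ can be simulated from $Y_k^T$. Fano's inequality then gives $H(F_{d_j},W_j|Y_k^T,U_j)=o(1)$. As $F$ determines the caches, $I(W_{[k]};Y_k^T|F)\ge\mathcal T\sum_{i\le k}R_i-o(1)$. Finally,
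\[
I(F;Y_k^T)+I(W_{[k]};Y_k^T|F)\le I(X^T;Y_k^T)\le\mathcal T\log(1+P^{\alpha_k}).\qedhere
\]
\end{proof}
A lower bound $\Lambda\ge\Lambda_0$ for such systems thus gives $\tau\ge\Lambda_0/\beta_k$. We compare these bounds with the convex function
\[
G_J(\mu)=\sum_{j=1}^J(1-\mu)^j=\frac{1-\mu}\mu\big(1-(1-\mu)^J\big).
\]
\begin{lemma}\label{le:dec}
$L_k\le G_{J_k}(\mu)$.
\end{lemma}
\begin{proof}
The sequence defining $L_k$ equals $\sum_{j\le J_k}\binom{K-j}t/\binom Kt$. Its mean for $t\sim\mathrm{Bin}(K,\mu)$ is $G_{J_k}(\mu)$. Apply Jensen's inequality to the envelope.
\end{proof}

\subsection{Symmetry and successive decoding}
Relabel users and files uniformly at random, and put the relabelling in the seed. All information quantities are then invariant under permutations of labels. Define
\[
h(s,a)=H(U_{[s]}|F_{[a]}),\qquad w(s,a)=H(F|U_{[s]},F_{[a]})=N-a-h(s,a).
\]
By symmetry, and because conditioning reduces entropy, both $H(U_s|U_{[s-1]},F_{[a]})$ and $H(F_{a+1}|U_{[s]},F_{[a]})$ are nonincreasing in $s$ and in $a$. So $h$ is concave in $s$ and $w$ is convex in $a$. Since $h(0,a)=w(s,N)=0$,
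\begin{equation}\label{eq:mono}
\frac{h(s,a)}{s(N-a)}\ \text{ is nonincreasing in $s$ and nondecreasing in $a$.}
\end{equation}
Put $u_j=w(j,j-1)-w(j,j)$, so that $1\ge u_1\ge u_2\ge\cdots\ge0$, and let $\rho_b=\Lambda-\sum_{j=1}^bu_j$.
\begin{lemma}\label{le:chain}
If users $1,\ldots,b$ request files $1,\ldots,b$, then $I(F;Y|U_{[b]},F_{[b]})\le\rho_b$. In particular, $\rho_b\ge0$ for $b\le J$.
\end{lemma}
\begin{proof}
For $j\le b$ we have
$I(F;Y|U_{[j-1]},F_{[j-1]})\ge I(F;Y|U_{[j]},F_{[j-1]})=u_j+I(F;Y|U_{[j]},F_{[j]})$.
\end{proof}
By \eqref{eq:mono}, this includes the bound $\Lambda\ge u_1\ge1-\mu$.

\section{Achievability}\label{sec:ach}
The upper bound $\ub$ is taken from \cite{JLEC}. Here we show that it can be beaten by a factor arbitrarily close to $3/2$.

Let $K\ge4$ be even, $N\ge2$, $\mu=1/2$ and $\mathbf r=\mathbf0$. Let $\alpha_1=\alpha_2=\gamma$ and $\alpha_k=1$ for $k\ge3$. The sequence defining $L_2$ is $\frac{K-t}K+\frac{(K-t)(K-t-1)}{K(K-1)}$, which is convex. Therefore
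\[
\ub\ge\frac1\gamma\Big(\frac12+\frac{K-2}{4(K-1)}\Big).
\]
Now let users $1$ and $2$ store complementary halves of every file. One XOR of size $1/2$ serves both in time $1/(2\gamma)$. The other users are then served one at a time, in total time $K-2$. As $\gamma\to0$ and then $K\to\infty$, the ratio of the displayed bound to $1/(2\gamma)+K-2$ tends to $3/2$. The placement is uncoded and $N$ is arbitrary. This proves the sharpness claims in Theorems \ref{th:all} and \ref{th:class}.

\section{Converse}
\subsection{Sliding demands}
\begin{lemma}\label{le:slide}
In an $(n,n,M,\Lambda)$-system, for $0\le b<n$,
\begin{equation}\label{eq:slide}
\sum_{a=b}^{n-1}\big[w(b,a)-w(b+1,a)\big]\ge\sum_{m=1}^{n-b}\big(w(b,b+m-1)-m\rho_b\big)^+ .
\end{equation}
\end{lemma}
\begin{proof}
In delivery $m$, let user $j\le b$ request file $j$, and let user $j>b$ request file $\min\{j+m-1,n\}$. Write $Y^m$ for the first $m$ observations. Fix $j>b$ and put $\Phi_m=H(U_j|U_{[b]},F_{[j+m-1]},Y^m)$. If $m\ge1$ and $i=j+m-1\le n$, then $(U_j,Y^m)$ determines $F_i$. Hence
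\[
\Phi_{m-1}\ge H(U_j|U_{[b]},F_{[i-1]},Y^m)=H(F_i|U_{[b]},F_{[i-1]},Y^m)+\Phi_m .
\]
Sum over $m$, and then over $j>b$. By symmetry, $\Phi_0=w(b,j-1)-w(b+1,j-1)$, so the left-hand side of \eqref{eq:slide} is at least
\[
\sum_{m=1}^{n-b}\ \sum_{i=b+m}^nH(F_i|U_{[b]},F_{[i-1]},Y^m)=\sum_{m=1}^{n-b}H(F|U_{[b]},F_{[b+m-1]},Y^m).
\]
The $m$-th term is nonnegative. It is also at least $w(b,b+m-1)-m\rho_b$, by \eqref{eq:sub} and Lemma \ref{le:chain}.
\end{proof}

\subsection{File-wise placement}\label{sec:fw}
For $x\in[0,1]$, the inequality $\Lambda\ge\Gamma_s(x)$ is equivalent to
\begin{equation}\label{eq:line}
\frac{q(q+1)}2\Lambda+\frac{s(s+1)}2x\ge qs-\frac{q(q-1)}2\qquad\text{for all }q\in[s].
\end{equation}
Indeed, the $q$-th line passes through the corner points of the convex function $\Gamma_s$ at $(q-1)/s$ and $q/s$.

A symmetrized file-wise placement has $h(1,a)\le(N-a)\mu$. Move $N-J$ files into the seed. This leaves a system with $J$ users and $J$ files in which $w(0,a)-w(1,a)\le(J-a)\mu$. Lemma \ref{le:slide} with $b=0$ gives
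\[
\frac{J(J+1)}2\mu\ge\sum_{m=1}^q(J-m+1-m\Lambda),\qquad q\in[J].
\]
This is \eqref{eq:line}, and so $\Lambda\ge\Gamma_J(\mu)$.

\subsection{Arbitrary placement in large networks}
\begin{lemma}\label{le:large}
Every $(n,n,M,\Lambda)$-system has $\Lambda+1\ge\frac23\cdot\frac n{M+1}$. Every $(J,N,M,\Lambda)$-system has $\Lambda+1\ge\frac23\cdot\frac{J-2}{J\mu+2}$.
\end{lemma}
\begin{proof}
Consider the first claim. Set $w(0,-1)=n+1$ and $u_0=1$, and for $0\le b\le n$ define
\[
V_b=w(b,b-1),\qquad S_b=\sum_{a=b-1}^nw(b,a),\qquad Q_b=\rho_b+u_b .
\]
Then $Q_{b+1}=Q_b-u_b$. Convexity gives $w(b,b-1+m)\ge V_b-mu_b$. Since $w(b,n)=0$, the right-hand side is nonpositive for $m\ge n-b+1$. Together with Lemma \ref{le:slide}, this yields
\[
S_b\ge\sum_{m\ge0}(V_b-mu_b)^+,\qquad S_b-S_{b+1}\ge\sum_{m\ge0}(V_b-mQ_b)^+ .
\]
Comparing these sums with integrals gives $u_bS_b\ge V_b^2/2$ and $Q_b(S_b-S_{b+1})\ge V_b^2/2$. As $u_b\ge u_{b+1}$,
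\[
Q_bS_b-Q_{b+1}S_{b+1}=Q_b(S_b-S_{b+1})+u_bS_{b+1}\ge\tfrac12\big(V_b^2+V_{b+1}^2\big)
\]
for $b<n$. Also $Q_nS_n\ge V_n^2/2$. From $V_{b+1}\ge V_b-u_b-M$ we get $V_b\ge(n+1-b(M+1))^+$. We sum over $b$ and use the fact that the trapezoidal rule overestimates the integral of a convex function:
\[
(\Lambda+1)\frac{(n+1)(n+2)}2=Q_0S_0\ge\int_0^\infty\big(n+1-x(M+1)\big)_+^2\,dx=\frac{(n+1)^3}{3(M+1)} .
\]
The first claim follows because $(n+1)^2\ge n(n+2)$.

For the second claim, let $\ell=\lceil N/J\rceil\le2N/J$ and $n=\lfloor N/\ell\rfloor\le J$. Form $n$ bundles of $\ell$ files, and move the remaining files into the seed. Treat each bundle as one file and each $\ell$ deliveries as one delivery. By \eqref{eq:sub}, this gives an $(n,n,M/\ell,\Lambda)$-system, and
\[
\frac n{M/\ell+1}\ge\frac{N-\ell}{M+\ell}\ge\frac{J-2}{J\mu+2}.\qedhere
\]
\end{proof}

\subsection{Linear placement}\label{sec:lin}
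\begin{lemma}\label{le:lin}
Under linear placement, $\Lambda\ge\Gamma_s\big(M/(N-s+1)\big)$ for every $s\in[J]$.
\end{lemma}
\begin{proof}
No seed is needed here. Identify linear functions of $F$ with subspaces of the dual space, and measure dimension in files. Let $Z_j$ be the subspace of cache $j$, and $\mathcal F_D$ that of the files in $D$.

Given subspaces $E_1,\ldots,E_s$, let $A_0^j$ be the whole space, and for $t\ge1$ set
\[
A_t^0=0,\qquad A_t^j=A_t^{j-1}+(E_j\cap A_{t-1}^{j-1}).
\]
By induction $A_t^j\subseteq A_{t-1}^j$, so the two summands intersect in $E_j\cap A_t^{j-1}$. Let $\phi$ satisfy $\phi(0)=0$ and $\phi(E+E')+\phi(E\cap E')\ge\phi(E)+\phi(E')$. Apply this inequality to the two summands and telescope in both indices. We get
\begin{equation}\label{eq:sort}
\sum_{i=1}^t\phi(A_i^s)\ge\sum_{j=1}^s\big[\phi(E_j)-\phi(E_j\cap A_t^{j-1})\big],
\end{equation}
with equality for $\phi=\dim$.

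Choose distinct demands $d_1,\ldots,d_s$ uniformly at random. Take $E_j=Z_j+\mathcal F_{d_j}$ and
$\phi(E)=I(E;Y_{\mathbf d})=\dim E-H(E|Y_{\mathbf d})$.
This $\phi$ is nondecreasing and at most $\Lambda$, and it has the required property because entropy is submodular. The space $C_j=E_j\cap(Z_j+A_t^{j-1})$ contains both $Z_j$ and $E_j\cap A_t^{j-1}$. Decodability gives $\phi(E_j)-\phi(C_j)=\dim E_j-\dim C_j$. Thus \eqref{eq:sort} implies
\begin{equation}\label{eq:trace}
t\Lambda\ge s-\sum_{j=1}^s\dim\big(\mathcal F_{d_j}\cap(Z_j+A_t^{j-1})\big).
\end{equation}

For a set $D$ of $s-1$ files, pass to the quotient by $\mathcal F_D$, which has dimension $n=N-s+1$. Let $\bar Z_i$ be the image of $Z_i$, and build $\bar A_t^j$ from $\bar Z_1,\ldots,\bar Z_s$ as above. These spaces depend only on $D$.

To bound the $j$-th term of \eqref{eq:trace}, take $D=\{d_i:i\ne j\}$. The quotient map sends $A_t^{j-1}$ into $\bar A_t^{j-1}$ and is injective on $\mathcal F_{d_j}$. Given $D$, the demand $d_j$ is uniform over $n$ files whose images are independent. So the mean of this term is at most $\frac1n\mathbb E\dim(\bar Z_j+\bar A_t^{j-1})$, where $D$ is uniform for every $j$.

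For fixed $D$, the equality case of \eqref{eq:sort} gives
\[
\sum_{t=1}^q\sum_{j=1}^s\dim(\bar Z_j+\bar A_t^{j-1})=\sum_{j=1}^s\sum_{t=1}^q\dim\bar A_t^{j-1}+\sum_{t=1}^q\sum_{i=1}^t\dim\bar A_i^s .
\]
It also gives $\sum_{t\ge1}\dim\bar A_t^j\le jM$. The first double sum is therefore at most $s(s-1)M/2$. In the second, bound the inner sum by $tn$ for $t<q$ and by $sM$ for $t=q$. The total is at most $s(s+1)M/2+nq(q-1)/2$. Averaging \eqref{eq:trace} and summing over $t\in[q]$ now gives \eqref{eq:line} with $x=M/n$.
\end{proof}

\subsection{Combining bounds}
By Lemmas \ref{le:red} and \ref{le:dec}, it remains to compare $\Lambda$ with $G_J(\mu)$. For Theorem \ref{th:all}, the inequality $\Lambda\ge G_J(\mu)/1.98$ is proved in Appendices \ref{app:seq}--\ref{app:num}. For Theorem \ref{th:large}, we have $G_J(\mu)\le1/\mu$, while Lemma \ref{le:large} with $t=J\mu$ gives $\mu\Lambda\ge\frac23\cdot\frac t{t+2}-2\mu$.

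For Theorem \ref{th:class}, note that $G_J=\Gamma_J$ at $0$ and $1$. For integers $0<t<J$,
\[
\frac{G_J(t/J)}{\Gamma_J(t/J)}=\frac{t+1}t\Big(1-\big(1-\tfrac tJ\big)^J\Big).
\]
This ratio decreases with $J$. It equals $3/2$ for $J=2$. For $J\ge3$ it is at most $38/27$, $13/9$ and $4/3$ when $t=1$, $t=2$ and $t\ge3$, respectively. By convexity of $G_J$,
\begin{equation}\label{eq:cmp}
\Gamma_J\ge\tfrac23G_J\ \text{ for all }J,\qquad\Gamma_J\ge\tfrac9{13}G_J\ \text{ for }J\ge3 .
\end{equation}
With Section \ref{sec:fw}, this proves (a).

The first claim of (b) follows from Lemma \ref{le:lin}. Let $M\ge183$. If $J=1$ or $\mu\ge2/3$, then $\Lambda\ge1-\mu\ge\frac23G_J(\mu)$. If $J=2$, Lemma \ref{le:seq}(c) with weights $(1,2)$ gives $\Lambda\ge u_1+u_2\ge2-3\mu$, so $\Lambda\ge\Gamma_2(\mu)$.

In the remaining case, take $s=\min\{J,\lceil9/(4\mu)\rceil\}\ge3$ and $\mu'=M/(N-s+1)\ge\mu$. Then $(s-1)/N<9/(4M)<1/81$. Since $1-\mu>1/3$,
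\[
\frac{1-\mu'}{\mu'}=\frac{1-\mu-(s-1)/N}\mu\ge\frac{26}{27}\cdot\frac{1-\mu}\mu .
\]
If $s=J$, then \eqref{eq:cmp} gives $\Lambda\ge\frac9{13}G_J(\mu')$. If $s<J$, then $s\mu'\ge9/4$. As $\Gamma_s$ interpolates the convex function $s(1-x)/(1+sx)$, we get $\Lambda\ge\frac9{13}(1-\mu')/\mu'$. In both cases $\Lambda\ge\frac9{13}\cdot\frac{26}{27}G_J(\mu)=\frac23G_J(\mu)$, which completes (b).

\section{Conclusion}
The separation-based scheme of \cite{JLEC} is always within a factor of $1.98$ of optimal, and it can lose a factor arbitrarily close to $3/2$. Its worst-case loss is exactly $3/2$ against file-wise placement, and against linear placement with large caches. In large networks its loss is at most $3/2+o(1)$ against any scheme. Two questions remain open: whether the factor $3/2$ holds with no hypothesis at all, and whether nonlinear coding across files can beat the MN load when the library is large.

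\appendix
\section*{Appendices}
\section{A Lemma on Sequences}\label{app:seq}
Call a finite sequence $g_{j_0+1},g_{j_0+2},\ldots$, with indices at most $n$, \emph{admissible with size $n$ and budget $M_0$} if
\[
g_j\le\kappa_{j-1}\ \text{ for all }j,\qquad\text{where }\ \kappa_j=\frac{M_0-\sum_{j_0<i\le j}g_i}{n-j}.
\]
The size $n$ may be real. Since $\kappa_j=\kappa_{j-1}+(\kappa_{j-1}-g_j)/(n-j)$, the $\kappa_j$ are nondecreasing.

Such sequences arise as follows. Let $f(j,a)$ satisfy \eqref{eq:mono} and $f(j,N)=0$. Let $a_j=a_0+j\ell$ and $n=(N-a_0)/\ell$, and put
\begin{equation}\label{eq:g}
g_j=\frac{f(j,a_{j-1})-f(j,a_j)}{j\ell},\qquad e_j=\frac{f(j+1,a_j)}{(j+1)\ell}.
\end{equation}
Then $g_j\le e_{j-1}/(n-j+1)$ and $e_j\le f(j,a_j)/(j\ell)=e_{j-1}-g_j$. So $(g_j)_{j>j_0}$ is admissible with any budget $M_0\ge e_{j_0}$. In particular, $g_j=(1-u_j)/j$ is admissible with size $N$ and budget $M$. For this sequence, $\kappa_0=\mu$ and $h(j,j)\le j(N-j)\kappa_j$.

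For real $m$ and $j\ge1$, let $\chi_j(m)=\min\{1,(m-j+1)^+\}$. For $m\ge0$ we have $\sum_j\chi_j(m)=m$ and $\sum_jj\chi_j(m)\le\frac12(m+\frac12)^2$.

\begin{lemma}\label{le:seq}
Let $(g_j)$ be admissible. In (a) and (b), assume that $j_0=0$ and $g_j\ge0$.

\emph{(a)} Let $\kappa=\kappa_p>0$ and $\delta=n\kappa-M_0$. Then $\sum_{j\le p}j(\kappa-g_j)\ge\delta/2+\delta^2/(2\kappa)$.

\emph{(b)} If $0\le m<n$ and $(m+\frac12)^2+(\theta-\frac12)_+^2\le2\theta n$, then $\sum_j\chi_j(m)jg_j\le\theta M_0$.

\emph{(c)} If $c_j\ge0$ and $c_j(n-j)\ge\sum_{i>j}c_i$ for all $j$, then $\sum_jc_jg_j\le\kappa_{j_0}\sum_jc_j$.
\end{lemma}
\begin{proof}
We have $\delta=\sum_{j\le p}(\kappa-g_j)$, and each summand lies in $[0,\kappa]$. So for every $\theta\ge0$,
\[
\sum_{j\le p}j(\kappa-g_j)\ge\theta\delta-\kappa\sum_{j\ge1}(\theta-j)^+\ge\theta\delta-\tfrac\kappa2(\theta-\tfrac12)_+^2 .
\]
The choice $\theta=\frac12+\delta/\kappa$ gives (a). For (b), take $p=\lfloor m\rfloor$. The sum is then at most $\frac\kappa2\big[(m+\frac12)^2+(\theta-\frac12)_+^2\big]-\theta\delta\le\theta M_0$. For (c), let $C=\sum_{i>j}c_i$. Then
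\[
c_jg_j+C\kappa_j=(c_j+C)\kappa_{j-1}-\Big(c_j-\frac C{n-j}\Big)(\kappa_{j-1}-g_j)\le(c_j+C)\kappa_{j-1},
\]
and backward induction on $j$ finishes the proof.
\end{proof}

\section{Repeated Demands}\label{app:rep}
Throughout this appendix, $\mu<1/1.98$ and $J\mu>3.3$, so $M>3.3$ and $N\ge7$. Let $\kappa_j$ belong to the sequence $g_j=(1-u_j)/j$.

Let $p<J$ be the largest integer with $p\kappa_p\le0.6$. We have $p\ge1$ because $\kappa_1\le7\mu/6<0.6$, and $p+1<J$ because $p\le0.6/\mu$. Put
\[
\kappa=\kappa_p,\quad x=p\kappa,\quad\bar x=1-x,\quad N'=N-p,\quad\kappa_*=\tfrac9{11}(0.6-x),\quad\varepsilon=0.008 .
\]
Then $N'\kappa\ge M-x>2.7$. Also $(p+1)\kappa_{p+1}>0.6$ and $\kappa_{p+1}\le\kappa N'/(N'-1)$, which give $x+\kappa>0.6(1-1/N')\ge0.6-2\kappa/9$. Hence
\begin{equation}\label{eq:range}
\kappa_*\le\kappa\le x,\qquad0.27\le x\le0.6,\qquad x+\kappa\ge0.54 .
\end{equation}

\begin{lemma}\label{le:rep}
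$\rho_p>\bar\rho$, where $\kappa\bar\rho=\frac12\bar x(\bar x-\kappa)+\varepsilon$.
\end{lemma}
\begin{proof}
Suppose that $\rho_p\le\bar\rho$, so that $\bar\rho\ge0$. Define
\begin{gather*}
\ell=\Big\lceil\frac{N'\kappa}{1.2}\Big\rceil\ge3,\qquad y=\frac{N'\kappa}\ell\in[0.9,1.2],\qquad z=\frac\ell{N'}=\frac\kappa y,\qquad\hat m=\sqrt{\frac y2-\Big(\frac14-\frac\kappa2\Big)^2},\\
m=\frac{\hat m}\kappa-\frac12>0,\qquad n_1=\frac{\bar x}{2\kappa}-\frac12,\qquad n_2=\frac{4\bar x}{3\kappa}-\frac12>0 .
\end{gather*}

\emph{Step 1: the demands.} Let $Y$ consist of $\ell$ deliveries. The first users form consecutive groups of size $p$, as few groups as are needed to cover $[p+\lceil n_2\rceil]$. In every delivery, the $i$-th member of each group requests file $i$. Another $\lceil m\rceil$ users, the \emph{helpers}, request $\ell\lceil m\rceil$ distinct files, one per helper and delivery. These files are drawn uniformly from outside $[p]$, and the draw is put in the seed. Any remaining users copy the first helper.

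There are enough users, since we need at most $(2x+4\bar x/3+\hat m)/\kappa<2.6/\mu<J$. There are enough files provided that $\lceil m\rceil\le y/\kappa$. This is clear if $m\le1$. If $m>1$, then $\kappa(m+1)<\frac43\hat m\le\frac43\sqrt{y/2}\le y$.

\emph{Step 2: the information in $Y$.} Let $g'_j$ be the sequence \eqref{eq:g} for $f=h$, $a_0=p$ and step $\ell$. It is admissible with size $y/\kappa$ and budget $M/\ell\le(N'\kappa+x)/\ell\le y+x/3$. Decode the helpers successively as in Lemma \ref{le:chain}, and apply Lemma \ref{le:seq}(b) with $\theta=1/(4\kappa)$:
\[
I(F;Y|F_{[p]})\ge\ell\sum_j\chi_j(m)(1-jg_j')\ge\ell\eta,\qquad\eta\triangleq m-\frac{y+x/3}{4\kappa}.
\]
On the other hand, $I(F;Y|U_{[p]},F_{[p]})\le\ell\bar\rho$ by \eqref{eq:sub} and Lemma \ref{le:chain}.

\emph{Step 3: conditioning on $Y$.} For $a\ge p$ and $j$ within the groups, put
\[
\tilde w(j,a)=H(F|Y,U_{[j]},F_{[a]}),\qquad\tilde h(j,a)=(1-z\eta)(N-a)-\tilde w(j,a).
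\]
The files outside $[p]$ remain symmetric, so $\tilde w(j,a)/(N-a)$ is nonincreasing in $a$. Step 2 then gives $\tilde h(0,a)\ge0$.

We claim that $\tilde h$ is concave in $j$. Suppress the conditioning on $(Y,F_{[a]})$, and let $j$ be the $i$-th member of its group. If $i<p$, exchange files $i$ and $i+1$, together with the corresponding members of every group. This shows that
\[
H(U_{j+1}|U_{[j]})\le H(U_{j+1}|U_{[j-1]})=H(U_j|U_{[j-1]}).
\]
If $i=p$, first exchange files $1$ and $p$ in the same way. Then exchange users $j$ and $j+p$, whose demands agree. This shows that
\[
H(U_{j+1}|U_{[j]})=H(U_{j+p}|U_{[j]})\le H(U_{j+p}|U_{[j-1]})=H(U_j|U_{[j-1]}).
\]
The claim follows, so $\tilde h$ satisfies \eqref{eq:mono}.

Put $\sigma=(\eta-\bar\rho)/p$ and $\tilde\kappa=\kappa-z\sigma$. Since $\tilde w(p,p)\ge N'\bar x-\ell\bar\rho$, we have $\tilde h(p,p)/p\le N'\tilde\kappa$. Let $\tilde u_j=\tilde w(j,j-1)-\tilde w(j,j)\le u_j$. By \eqref{eq:g}, the sequence $\tilde g_j=(1-z\eta-\tilde u_j)/j$, $j>p$, is admissible with size $N$ and budget $N'\tilde\kappa$.

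Substituting the definitions gives
\begin{equation}\label{eq:sigma}
\sigma=\frac{11}{12}-\frac{x+\kappa}2-\frac\Delta x,\qquad\Delta=\frac12+\varepsilon+\frac y4-\hat m\in(0,0.111).
\end{equation}
By \eqref{eq:range}, $0<\sigma<y$, and so $\tilde\kappa>0$.

\emph{Step 4: a lower bound on $\rho_p$.} With $\omega_i=\chi_i(n_2)-\frac12\chi_i(n_1)$, Lemma \ref{le:chain} gives
\[
\rho_p\ge\sum_i\omega_i\tilde u_{p+i}+\frac12\sum_i\chi_i(n_1)u_{p+i}.
\]
We apply Lemma \ref{le:seq}(c), starting from $j_0=p$, to $\tilde g$ with $c_j=j\omega_{j-p}$ and to $g$ with $c_j=j\chi_{j-p}(n_1)$. To check its hypothesis, let $\xi=p+n_2+\frac12=(4-x)/(3\kappa)$. For every index but the last, $c_j\ge j/2$ and $\sum_{i>j}c_i\le\frac12(\xi^2-j^2-j)$. So it suffices that $j(N+1)\ge\xi^2$. This holds because $j(N+1)\kappa^2\ge0.54\cdot3.3>1.55>\xi^2\kappa^2$. We obtain
\begin{align*}
\rho_p&\ge\sum_i\chi_i(n_2)(\bar x-z\bar\rho-i\tilde\kappa)+\frac z2\sum_i\chi_i(n_1)(\bar\rho-i\sigma)\\
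&\ge n_2(\bar x-z\bar\rho)-\frac{\tilde\kappa}2\big(n_2+\tfrac12\big)^2+\frac z2\Big(n_1\bar\rho-\frac\sigma2\big(n_1+\tfrac12\big)^2\Big).
\end{align*}
If $n_1<0$, the second sum is empty and the last bracket is negative, so the bound still holds. Inserting $n_1$, $n_2$ and then \eqref{eq:sigma},
\begin{align}
\frac{y\kappa}{\bar x^2}(\rho_p-\bar\rho)&\ge\frac{119}{144}\sigma-\Big(\frac{13\bar x}{12}-\frac\kappa4\Big)\frac{\kappa\bar\rho}{\bar x^2}-\frac y{18}-\frac{\varepsilon y}{\bar x^2}\nonumber\\
&\ge0.2158+0.128x+\Big(\frac\kappa4-\frac{\kappa^2}{8\bar x}\Big)-\frac{0.827\Delta}x-\frac y{18}-\varepsilon\Big(\frac y{\bar x^2}+\frac{13}{12\bar x}\Big).\label{eq:psi}
\end{align}

\emph{Step 5: positivity.} We have $\kappa\ge\kappa_*$ and $\kappa+\kappa_*\le0.6<\min\{1,2\bar x\}$. So replacing $\kappa$ by $\kappa_*$, also inside $\Delta$, does not increase \eqref{eq:psi}. The first bracket is then at least $\kappa_*/5$, because $\kappa_*/\bar x\le0.37$.

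The expression is concave in $y$, so only $y=0.9$ and $y=1.2$ need checking. As $\Delta$ is convex in $\kappa_*\in[0,0.27]$, its endpoint values give the linear bounds in the table below. With these substituted, the expression is concave in $x\in[0.27,0.6]$, because the coefficient of $1/x$ is negative. Its endpoint values are as follows.
\[
\begin{array}{c|c|c|c}
y&\text{upper bound on }\Delta&x=0.27&x=0.6\\\hline
0.9&0.1106-0.14\kappa_*&>0.005&>0.023\\
1.2&0.075-0.12\kappa_*&>0.077&>0.040
\end{array}
\]
Thus $\rho_p>\bar\rho$, a contradiction.
\end{proof}

\section{The Factor 1.98}\label{app:num}
Let $c=1/1.98$ and $t=J\mu$. We prove that $\Lambda\ge cG_J(\mu)$ in every system. If $J=1$ or $\mu\ge c$, this follows from $\Lambda\ge1-\mu$. So assume that $J\ge2$ and $\mu<c$. In this range, $\ln(1-\mu)\ge-\mu-\mu^2$.

\subsection{The case $1\le t\le3.3$}
Put $\nu=1/\mu$ and $v=t\mu$. Apply Lemmas \ref{le:chain} and \ref{le:seq}(b) with
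\begin{equation}\label{eq:par}
\theta=\frac{\nu^2}{2N},\qquad\Big(m+\frac12\Big)^2=\nu^2-\Big(\frac{\nu^2}{2J}-\frac12\Big)_+^2 .
\end{equation}
Here $0\le m<J$, and we get $\Lambda\ge m-\nu/2$. Using $1-\sqrt{1-s}\le s/(2-s)$ with $s=(1-v)_+^2/(4t^2)$,
\[
\mu\Lambda\ge\frac{1-\mu}2-b(1-v)_+^2,\qquad b=\frac1{8t^2-1}.
\]
With $a=c-\frac12=c/100$, it suffices to show that
\[
(1-\mu)\big(c(1-\mu)^J-a\big)\ge b(1-v)_+^2 .
\]
If $v\ge1$, this holds because $(1-\mu)^J\ge(1-c)^{3.3/c}>0.01$. If $v<1$, then $1-\mu\ge1-v$, so it suffices that $ce^{-t}\ge e^v(a+b(1-v))$. The right-hand side is at most $be^{a/b}$. We therefore need
\[
t+a(8t^2-1)-\ln(8t^2-1)\le\ln c=-0.683\ldots
\]
The left-hand side is convex in $t$. It is below $-0.91$ at $t=1$ and below $-0.72$ at $t=3.3$.

\subsection{The case $t<1$}
Use \eqref{eq:par} with $J$ in place of $\nu$. This gives $\Lambda\ge m-J^2\mu/2$, where $m$ does not depend on $\mu$. At $\mu=1/J$ this line is at least $cG_J$, by the previous computation. At $\mu=0$ its value is $m\ge\frac{\sqrt3}2J-\frac12\ge cJ$. Convexity of $G_J$ covers the values in between.

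\subsection{The case $t>3.3$}
We use the notation of Appendix \ref{app:rep}. Let $c_1=\frac12+\varepsilon=0.508$ and $\delta=N\kappa-M\ge0$. By Lemmas \ref{le:seq}(a) and \ref{le:rep},
\[
\Lambda=\sum_{j\le p}(1-j\kappa)+\sum_{j\le p}j(\kappa-g_j)+\rho_p\ge\frac{c_1+\delta^2/2}\kappa-\frac{1-\delta}2 .
\]
Now put $v=M\mu$. Since $\kappa=(M+\delta)/N$,
\[
\mu\Lambda+\frac\mu2\ge c_1+\frac{M\delta^2/2-(c_1-v/2)\delta}{M+\delta}\ge c_1-\frac{(c_1-v/2)_+^2}{2M^2}\ge c_1-\frac{c_1^2e^{-3v/2}}{2M^2}.
\]
Since $M>3.3$, we also have $(1-\mu)^{N+1}\ge e^{-M-3v/2}$, and hence $\mu G_J(\mu)\le1-\mu-e^{-M-3v/2}$. As $c_1>c>\frac12$, it suffices to show that $c_1-c+ce^{-M}\ge c_1^2/(2M^2)$. This follows from
\[
\varphi(M)\triangleq M^2\big(0.0029+0.505e^{-M}\big)\ge0.13 .
\]
For $3.3\le M\le4$ we have $M^2e^{-M}\ge16e^{-4}>0.29$, which is enough. On $[4,\infty)$ the function $\varphi$ is convex, with $\varphi(6)>0.149$ and $0<\varphi'(6)<0.005$. Its tangent at $6$ gives $\varphi>0.139$ there. This completes the proof of Theorem \ref{th:all}.

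\begin{thebibliography}{99}
\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, 2014. arXiv:1209.5807.
\bibitem{YMA18} Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, 2018. arXiv:1609.07817.
\bibitem{WTP} K. Wan, D. Tuninetti and P. Piantanida, ``On the optimality of uncoded cache placement,'' in \emph{Proc. IEEE ITW}, 2016. arXiv:1511.02256.
\bibitem{CFL} Z. Chen, P. Fan and K. B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, 2016.
\bibitem{GR} H. Ghasemi and A. Ramamoorthy, ``Improved lower bounds for coded caching,'' arXiv:1501.06003.
\bibitem{WBW} C.-Y. Wang, S. Saeedi Bidokhti and M. Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834.
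\bibitem{YMA19} Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, 2019. arXiv:1702.04563.
\bibitem{Tun} D. Tuninetti, ``Hotplug coded caching: Uncoded versus row-wise coded placements,'' arXiv:2611.03045.
\bibitem{JLEC} H. Joudeh, E. Lampiris, P. Elia and G. Caire, ``Fundamental limits of wireless caching under mixed cacheable and uncacheable traffic,'' arXiv:2002.07691.
\bibitem{LZSE} E. Lampiris, J. Zhang, O. Simeone and P. Elia, ``Fundamental limits of wireless caching under uneven-capacity channels,'' arXiv:1908.04036.
\bibitem{PK} N. Prakash and M. N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983.
\bibitem{Du} I. M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178.
\bibitem{Tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
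\end{thebibliography}
\end{document}
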